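\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Con}{Con}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{LinkedTHM}{Theorem~\ref{THMLinked}}
\newtheorem*{NilpotentTHM}{Theorem~\ref{THMNilpotent}}
\newtheorem*{ChainLEM}{Lemma~\ref{LEMChain}}

\begin{document}

\title{Beyond XY-symmetric operations:\\ the two-variable identities of finite Taylor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
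\maketitle

\tableofcontents

\begin{abstract}
Zhuk proved that a weak near-unanimity (WNU) operation of odd arity $n$ on a finite set generates an $n$-ary operation that is symmetric on all two-element sets. We strengthen this result as far as linear identities in two variables allow. We show that every WNU on a finite set generates, for a suitable modulus $m$, operations of all arities whose value on a tuple with two different elements depends only on the outcome of a prescribed vote and on a prescribed weighted sum modulo $m$. It follows that a system of linear identities in two variables is satisfied in all finite Taylor algebras if and only if it is satisfied in the two-element majority algebra and in the affine algebras $\Z_m$, each extended by an absorbing element. This condition can be tested in polynomial time. We also determine the arities, odd or even, in which XY-symmetric operations exist, and we characterize the finitely tractable Promise CSPs with a Boolean left-hand structure.
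\end{abstract}

\section{Introduction}

Fix a finite set $\Gamma$ of relations on a finite set $A$. An instance of the Constraint Satisfaction Problem $\CSP(\Gamma)$ is a list of constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$, and we ask whether all of them can be satisfied at once. The complexity of this problem is governed by the identities that hold for the \emph{polymorphisms} of $\Gamma$, that is, for the operations under whose coordinatewise action every relation of $\Gamma$ is closed. The decisive identities are
$$f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y).$$
An operation of arity at least 2 satisfying them is a \emph{weak near-unanimity (WNU) operation}. By the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk20}, $\CSP(\Gamma)$ is in P when $\Gamma$ has a WNU polymorphism and is NP-complete when it has none. We call a finite idempotent algebra \emph{Taylor} if it has a WNU term operation; by \cite{MM} this agrees with the usual definition.

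Which further identities come for free with a WNU? The question matters for algorithms, since the power of linear relaxations of the CSP is described by symmetric polymorphisms \cite{BGWZ,Zhuk25}. Barto and Kozik \cite{BK} showed that a finite Taylor algebra $\mathbf A$ has a cyclic term operation of every prime arity greater than $|A|$. To state the strongest result we know for identities in two variables, we need some notation.

Put $[N]=\{1,\dots,N\}$. For an $N$-ary operation or term $t$ and $S\subseteq[N]$, let $t[S](x,y)$ be the result of substituting $x$ for the arguments in $S$ and $y$ for the remaining ones. Thus
\begin{equation}\label{EQComplement}
t[S](x,y)=t\bigl[[N]\setminus S\bigr](y,x).
\end{equation}
The operation $t$ is \emph{XY-symmetric} if $t[S]$ depends only on $|S|$. We write $\Clo(f)$ for the clone generated by $f$.

\begin{thm}[Zhuk {\cite[Theorem 2]{Zhuk24}}]\label{THMZhukXY}
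If $f$ is an $n$-ary WNU on a finite set and $n$ is odd, then $\Clo(f)$ contains an $n$-ary XY-symmetric operation.
\end{thm}

This theorem says that $t[S]$ is some function of $|S|$. It does not describe the function, it does not relate operations of different arities, and it does not cover even arities. The basic examples suggest that much more is true. For a semilattice, $t[S]$ depends only on whether both variables occur. For the majority operation, it depends only on which variable wins the vote. For a linear operation on $\Z_m$, it depends only on a sum modulo $m$. In this paper we prove that these three pieces of information suffice in every finite Taylor algebra.

\subsection{Operations determined by a vote and a sum}

A family of sets is \emph{intersecting} if any two of its members, possibly equal, have a common element. A \emph{weight vector} modulo $m$ is a tuple $a=(a_1,\dots,a_N)\in\Z_m^N$ with $a_1+\dots+a_N=1$. For $S\subseteq[N]$ we put $a(S)=\sum_{i\in S}a_i$. Our main result is the following.

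\begin{thm}\label{THMMain}
Suppose $f$ is a WNU of arity $n\ge2$ on a finite set $A$. Then there exist an integer $m\ge1$, a unary operation $e\in\Clo(f)$, and binary operations $b_k\in\Clo(f)$, $k\in\Z_m$, with the following properties.
\begin{enumerate}
\item $m$ is coprime to $n$ and has no prime divisor greater than $|A|$.
\item For every $N\ge1$, every intersecting family $\cF$ of proper subsets of $[N]$, and every weight vector $a\in\Z_m^N$, there exists an $N$-ary operation $t\in\Clo(f)$ such that $t(x,\dots,x)=e(x)$ and
$$t[S](x,y)=b_{a(S)}(x,y)\qquad\text{for all }S\in\cF.$$
\end{enumerate}
\end{thm}

The point is that the same $m$ binary operations serve all $N$, $\cF$, and $a$. A maximal intersecting family contains one set from every complementary pair, so by \eqref{EQComplement} the theorem can prescribe $t$ on all tuples with at most two different elements.

For instance, let $N$ be odd and coprime to $m$, let $a_i=N^{-1}$ for all $i$, and let $\cF$ consist of the proper subsets of size greater than $N/2$. Then $t$ is XY-symmetric, and the case $N=n$ is Theorem~\ref{THMZhukXY}. But now the operations $t[S]$ with $N/2<|S|<N$ are periodic in $|S|$, with a period that does not depend on $N$. In particular, there are WNUs of all arities $N\ge 3$ with $N\equiv1\pmod m$ that share the same binary operation $t(x,\dots,x,y)$. Moreover, the weights need not be equal, and $\cF$ need not come from a threshold: it may be generated by the lines of a projective plane.

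We also obtain the exact list of arities for which the conclusion of Theorem~\ref{THMZhukXY} holds.

\begin{cor}\label{CORArities}
Suppose $\mathcal C$ is a clone on a finite set and $n\ge2$.
\begin{enumerate}
\item If $\mathcal C$ contains an $n$-ary WNU, then it contains an $n$-ary operation $t$ such that $t[S]=t[T]$ whenever $|S|=|T|\ne n/2$.
\item $\mathcal C$ contains an $n$-ary XY-symmetric operation if and only if it contains an $n$-ary WNU and, in case $n$ is even, a commutative binary operation.
\end{enumerate}
\end{cor}

To prove Theorem~\ref{THMMain} we express the required identities by a CSP instance in which the projection of every constraint onto two of its variables is connected as a bipartite graph. We show that a cycle-consistent instance of this kind has a solution as soon as it has one modulo the supernilpotent quotients of the domains (Theorem~\ref{THMLinked}). In supernilpotent algebras we construct the terms explicitly (Theorem~\ref{THMNilpotent}). A Ramsey argument then extracts the operations $b_k$ from a solution.

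\subsection{All linear identities in two variables}

A \emph{linear identity in two variables} is a formal equation in which each side is $x$, $y$, or $g[S](x,y)$ for an operation symbol $g$. An algebra \emph{satisfies} a set $\Sigma$ of such identities if the symbols can be interpreted by term operations so that all the identities hold. Consider the algebras
$$\mathbf M^\infty=(\{0,1,\infty\};\operatorname{maj}(x,y,z)),\qquad
\mathbf Z_m^\infty=(\Z_m\cup\{\infty\};x-y+z).$$
In each of them the operation returns $\infty$ if some argument is $\infty$, and has its usual meaning otherwise.

\begin{thm}\label{THMIdentities}
Suppose $\Sigma$ is a set of linear identities in two variables. Then the following conditions are equivalent:
\begin{enumerate}
\item every finite Taylor algebra satisfies $\Sigma$;
\item $\mathbf M^\infty$ and all the algebras $\mathbf Z_m^\infty$ satisfy $\Sigma$.
\end{enumerate}
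For finite $\Sigma$ these conditions can be checked in polynomial time. Moreover, for every finite Taylor algebra $\mathbf A$ there is an $m$ such that $\mathbf A$ satisfies every such $\Sigma$ that is satisfied by both $\mathbf M^\infty$ and $\mathbf Z_m^\infty$.
\end{thm}

The proof shows that every $\Sigma$ satisfying condition 1 is witnessed by operations from Theorem~\ref{THMMain}, with dummy variables added. In this sense Theorem~\ref{THMMain} is the best possible statement about two variables. Symmetry does not extend to three variables: some three-element Taylor algebra has no term that is symmetric on a tuple with three different variables \cite[Lemma 4]{Zhuk24}.

\subsection{Finitely tractable Promise CSPs}

Let $\mathbb A\to\mathbb B$ be finite relational structures, where the arrow means that a homomorphism exists. In $\PCSP(\mathbb A,\mathbb B)$ we must distinguish structures that map to $\mathbb A$ from those that do not map to $\mathbb B$. The problem is \emph{finitely tractable} if $\mathbb A\to\mathbb C\to\mathbb B$ for some finite $\mathbb C$ with a WNU polymorphism. Unless $\mathrm P=\mathrm{NP}$, this is the same as requiring $\CSP(\mathbb C)$ to be in P.

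Barto \cite{Barto} proved that 1-in-3 versus Not-All-Equal is not finitely tractable. Asimi and Barto \cite{AB} gave a general necessary condition for finite tractability and settled the basic tractable cases of symmetric Boolean templates with negations. Theorem~\ref{THMZhukXY} gives another necessary condition when $|A|=2$. We give one that is necessary and sufficient.

A \emph{vote} on $[N]$ is a monotone map $\mu\colon2^{[N]}\to\{0,1\}$ with $\mu([N]\setminus S)=1-\mu(S)$ for all $S$. Votes are exactly the characteristic functions of maximal intersecting families. Put $E_m=\{0,1\}\cup(\{0,1\}\times\Z_m)$. For a vote $\mu$ on $[N]$ and a weight vector $a\in\Z_m^N$, define $\varphi_{\mu,a}\colon\{0,1\}^N\to E_m$ as follows. The two constant tuples go to $0$ and $1$, respectively, and the characteristic vector of any other set $S$ goes to $(\mu(S),a(S))$.

For a structure $\mathbb A$ on $\{0,1\}$, let $\mathbb A_m$ be the structure on $E_m$ in which $R^{\mathbb A_m}$ consists of all tuples $\varphi_{\mu,a}(\rho_1,\dots,\rho_N)$, computed coordinatewise. Here $N$, $\mu$, $a$ are arbitrary and $\rho_1,\dots,\rho_N\in R^{\mathbb A}$.

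\begin{thm}\label{THMPCSP}
Suppose $\mathbb A$ is a structure on $\{0,1\}$ and $\mathbb B$ is a finite structure with $\mathbb A\to\mathbb B$. Then $\PCSP(\mathbb A,\mathbb B)$ is finitely tractable if and only if $\mathbb A_m\to\mathbb B$ for some $m$. In this case one can take $\mathbb C=\mathbb A_m$.
\end{thm}

Barto's theorem follows in a few lines (Section~\ref{SUBSECPCSP}), although his template has symmetric polymorphisms of every arity not divisible by 3. So Theorem~\ref{THMMain} rules out templates that Theorem~\ref{THMZhukXY} does not. We do not bound $m$ in terms of $\mathbb A$ and $\mathbb B$, and we do not claim that the criterion is decidable.

\subsection{History and related work}

WNU terms in finite Taylor algebras were found by Mar\'oti and McKenzie \cite{MM}. The work on intermediate symmetry conditions that led to Theorem~\ref{THMZhukXY} is described in \cite[Section 1.3]{Zhuk24}. In a different direction, Zhuk \cite{Zhuk25} obtained palette symmetric terms, which involve many variables, on domains of size at most 7, and showed that they need not exist on 8 elements.

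For algebras of bounded width, Theorem~\ref{THMMain} holds with $m=1$. This is due to Brady \cite{Brady}, and the formulation by intersecting families comes from his paper. We recover it by taking for $n$ a large multiple of $|A|!$, as these algebras have WNUs of all large arities \cite{MM}. The idea of indexing the variables of an instance by subsets of a large set and applying a Ramsey argument to a solution goes back to Jovanovi\'c, Markovi\'c, McKenzie, and Moore \cite{JMMM}; see also \cite{DMUZ}. These papers treat the bounded width case, where local consistency alone produces a solution.

The deepest tool we use is Zhuk's theorem on crucial instances (Theorem~\ref{THMCrucial} below). We do not use Theorem~\ref{THMZhukXY}. The terms $q_d$ of Section~\ref{SECTools} are the strong cube terms of Opr\v sal \cite{Oprsal}. The second half of the proof of Lemma~\ref{LEMReduced} is a variant of a known argument for subdirect products of Mal'cev algebras that are surjective on pairs; see Mayr and Ru\v skuc \cite{MR}. In Section~\ref{SUBSECNilpotentProof} we first obtain the identities away from one distinguished coordinate and then remove the exception by composition. This order of steps is borrowed from \cite[Section 4.4]{Zhuk24}.

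\subsection{Structure of the paper}

Section~\ref{SECTools} contains the definitions, the results we cite, and the statements of our two tools. In Section~\ref{SECMain} we deduce Theorem~\ref{THMMain} from these tools. Section~\ref{SECConsequences} derives Corollary~\ref{CORArities} and Theorems~\ref{THMIdentities} and~\ref{THMPCSP}. The statements of Section~\ref{SECTools} are repeated and proved in Section~\ref{SECProofs}.

\section{Linked instances and supernilpotent algebras}\label{SECTools}

\subsection{Auxiliary definitions}

\textbf{Algebras.}
An idempotent WNU $w$ is \emph{special} if it satisfies
$$w(x,\dots,x,w(x,\dots,x,y))=w(x,\dots,x,y).$$
In Sections~\ref{SECTools} and~\ref{SECProofs}, $\cV$ is the variety generated by a finite algebra whose only basic operation is a special idempotent WNU. This variety is idempotent and locally finite. For abelian and solvable algebras we follow \cite{HM}. In particular, a finite solvable algebra with more than one element has an abelian quotient with more than one element. A \emph{Mal'cev term} is a term $q$ with $q(x,y,y)=q(y,y,x)=x$.

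\textbf{Relations.}
A relation $R\subseteq A_1\times\dots\times A_r$ is \emph{subdirect} if it projects onto each $A_i$. A subdirect binary relation is \emph{linked} if it is connected as a bipartite graph. We call a subdirect relation \emph{pairwise linked} if its projection onto any two different coordinates is linked. We call a relation \emph{reduced} if no two of its tuples differ in exactly one coordinate. A relation $R$ has the \emph{parallelogram property} if, for every splitting of its coordinates into two parts,
$$(\alpha,\beta'),\ (\alpha',\beta),\ (\alpha',\beta')\in R\quad\Longrightarrow\quad(\alpha,\beta)\in R.$$

\textbf{Instances.}
An \emph{instance over $\cV$} has finitely many variables $v$, each with a finite domain $\mathbf D_v\in\cV$, and finitely many constraints $R(v_1,\dots,v_r)$. Here $v_1,\dots,v_r$ are different variables and $R$ is a subuniverse of $\mathbf D_{v_1}\times\dots\times\mathbf D_{v_r}$. An instance is \emph{pairwise linked} if all its constraint relations are.

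\textbf{Consistency.}
A \emph{path} is a sequence $v_0,C_1,v_1,\dots,C_l,v_l$ in which $v_{i-1}$ and $v_i$ are variables of the constraint $C_i$. It \emph{connects} $c_0$ to $c_l$ if there are $c_1,\dots,c_{l-1}$ such that each $(c_{i-1},c_i)$ is in the projection of $C_i$ onto $(v_{i-1},v_i)$. An instance is \emph{cycle-consistent} if its constraint relations are subdirect and every path from a variable $v$ to itself connects each $c\in D_v$ to itself.

An instance is \emph{linked} if, for every $v$, any two elements of $D_v$ are connected by some path from $v$ to $v$. It is \emph{fragmented} if its variables can be split into two nonempty parts so that no constraint meets both. An instance $\cI$ is \emph{irreducible} if the following holds for every instance $\cI'$ made of projections of constraints of $\cI$: if $\cI'$ is neither fragmented nor linked, then its solution set is subdirect.

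\textbf{Crucial instances.}
A constraint $C'$ is \emph{weaker} than $C$ if its variables are among those of $C$, $C$ implies $C'$, and $C'$ does not imply $C$. An instance is \emph{crucial} if it has no solution, none of its constraints has a dummy variable, and replacing any one constraint by all weaker constraints gives an instance with a solution.

\subsection{Known results}

The first statement is \cite[Section 3.3, Theorem 41(1a)]{Zhuk24} for the trivial reduction. It originates in \cite{Zhuk20}.

\begin{thm}[Zhuk]\label{THMCrucial}
Suppose $\cI$ is a crucial, cycle-consistent, irreducible instance over $\cV$. Then all constraint relations of $\cI$ have the parallelogram property.
\end{thm}

We also use four classical facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem 7.7]{HM}. For a finite algebra $\mathbf R$, write $\alpha\sim\beta$ if $\alpha\vee\beta$ is solvable over $\alpha\wedge\beta$. Then $\sim$ is a congruence of the lattice $\Con\mathbf R$. The quotient lattice is meet-semidistributive: $\alpha\wedge\beta=\alpha\wedge\gamma$ implies $\alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)$.
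\item[(F2)] \cite[Corollary 7.6, Theorems 7.11 and 9.6]{HM}. The locally solvable algebras of $\cV$ form a subvariety $\cS$, and $\cS$ has a Mal'cev term $q$.
\item[(F3)] \cite[Chapter 5]{FM}. An idempotent abelian algebra with a Mal'cev term $q$ is \emph{affine}. That is, it carries an abelian group structure such that $q(x,y,z)=x-y+z$ and every term operation has the form $\sum\rho_ix_i$, where the $\rho_i$ are group endomorphisms with $\sum\rho_i=\mathrm{id}$.
\item[(F4)] The finite unions theorem \cite[Section 3.4]{GRS}. For all $L$ and $c$ there is a $K$ with the following property. For every colouring of the nonempty subsets of $[K]$ in $c$ colours, there are pairwise disjoint nonempty sets $Y_1,\dots,Y_L\subseteq[K]$ all of whose nonempty unions have the same colour.
\end{enumerate}

\subsection{Supernilpotent quotients}

\textbf{Cubes.}
Let $\mathbf B\in\cS$ and $d\ge1$. A map $c\colon2^{[d]}\to B$ is a \emph{basic cube in direction $j$} if $c(S)$ depends only on whether $j\in S$. A \emph{$d$-cube} in $\mathbf B$ is an element of the subalgebra of $\mathbf B^{2^{[d]}}$ generated by all basic cubes. We say that a map $c$ \emph{ignores direction $j$} if $c(S)=c(S\cup\{j\})$ for all $S$.

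\textbf{The terms $q_d$.}
We define a term $q_d$ whose variables are indexed by the proper subsets of $[d]$, and write $q_d(c)$ for its value on $(c(S))_{S\subsetneq[d]}$. Put
$$q_1(c)=c(\varnothing),\qquad q_{d+1}(c)=q\bigl(c_0([d]),\,q_d(c_0),\,q_d(c_1)\bigr),$$
where $c_0(S)=c(S)$ and $c_1(S)=c(S\cup\{d+1\})$ for $S\subseteq[d]$.

Let $\cS_d$ be the class of all $\mathbf B\in\cS$ in which $q_d(c)=c([d])$ for every $d$-cube $c$. We call the members of $\bigcup_d\cS_d$ \emph{supernilpotent}. This agrees with the usual notion \cite[Theorem 4.2]{AMO}, but we only use the definition just given.

\begin{lem}\label{LEMChain}
\begin{enumerate}
\item If $\mathbf B\in\cS$ and $c\colon2^{[d]}\to B$ ignores some direction, then $q_d(c)=c([d])$.
\item The classes $\cS_d$ are varieties, and $\cS_1\subseteq\cS_2\subseteq\cdots$.
\end{enumerate}
\end{lem}

Hence every finite $\mathbf D\in\cV$ has a least congruence $\nu(\mathbf D)$ with a supernilpotent quotient. An assignment $s$ is a \emph{solution modulo $\nu$} of an instance if, for every constraint $R(v_1,\dots,v_r)$, there is a tuple $(c_1,\dots,c_r)\in R$ with $(c_i,s(v_i))\in\nu(\mathbf D_{v_i})$ for all $i$. Our two tools are the following.

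\begin{thm}\label{THMLinked}
Suppose $\cI$ is a cycle-consistent pairwise linked instance over $\cV$ that has a solution modulo $\nu$. Then $\cI$ has a solution.
\end{thm}

\begin{thm}\label{THMNilpotent}
Suppose $d\ge1$. Then there exist $m\ge1$ and binary terms $\gamma_k$, $k\in\Z_m$, such that
\begin{enumerate}
\item $m$ is coprime to the arity of every WNU term of $\cV$;
\item for every $N$ and every weight vector $a\in\Z_m^N$ there is an $N$-ary term $t$ such that $\cS_d$ satisfies $t[S](x,y)=\gamma_{a(S)}(x,y)$ for all $S\subseteq[N]$.
\end{enumerate}
\end{thm}

\section{Proof of the main result}\label{SECMain}

\subsection{Passing to a special WNU}

The following reduction is standard. We include it to keep track of the arity.

\begin{lem}\label{LEMSpecial}
Suppose $f$ is an $n$-ary WNU on a finite set $A$. Then there exist a unary operation $e\in\Clo(f)$ and a special idempotent WNU $w$ of arity $n^{|A|!}$ on $A'=e(A)$ such that $w$ is the restriction of an operation from $\Clo(f)$.
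\end{lem}

\begin{proof}
Choose a unary $e\in\Clo(f)$ with the smallest possible image $A'$. Let $g(z_1,\dots,z_n)=e(f(z_1,\dots,z_n))$ and $h(z)=g(z,\dots,z)$. The image of $h\circ e$ lies in $A'$, so by minimality $h$ permutes $A'$. Choose $l\ge1$ such that $h^l$ is the identity on $A'$. The restriction $w_1$ of $h^{l-1}\circ g$ to $A'$ is an idempotent $n$-ary WNU.

Define $w_{j+1}$ by applying $w_1$ to $n$ copies of $w_j$ on disjoint sets of variables. By induction, $w_j$ is an idempotent WNU of arity $n^j$, and the map $y\mapsto w_j(x,\dots,x,y)$ is the $j$-th iterate of $y\mapsto w_1(x,\dots,x,y)$. For $j=|A|!$ this iterate equals its own square, so $w=w_j$ is special.
\end{proof}

For the rest of this section we fix $f$, $e$, $w$ as in the lemma, and let $\cV$ be the variety generated by $\mathbf A'=(A';w)$.

\subsection{Definitions}

\textbf{The modulus.}
Let $\mathbf F$ be the free algebra of $\cV$ on $x,y$. It is finite, and its elements are the binary term operations of $\mathbf A'$. Choose $d$ with $\mathbf F/\nu(\mathbf F)\in\cS_d$, and take $m$ and $\gamma_k$ from Theorem~\ref{THMNilpotent}. We regard the $\gamma_k$ as elements of $F$.

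The variety $\cV$ has a WNU term whose arity is a power of $n$. By \cite{BK}, it also has a cyclic term, which is a WNU, of each prime arity greater than $|A|$. Therefore $m$ satisfies condition 1 of Theorem~\ref{THMMain}.

\textbf{The relations $R_{\cF}$.}
For a nonempty intersecting family $\cF$ of proper subsets of $[N]$, put
$$R_{\cF}=\{(t[S])_{S\in\cF}\mid t\text{ is an $N$-ary term}\}\subseteq F^{\cF}.$$
This is the subuniverse of $\mathbf F^{\cF}$ generated by $\pi_1,\dots,\pi_N$, where $\pi_i(S)=x$ if $i\in S$ and $\pi_i(S)=y$ otherwise.

\textbf{The instance $\cI_{K,L}$.}
Let $K,L\ge1$. The instance $\cI_{K,L}$ has a variable $v(X,k)$ with domain $\mathbf F$ for every nonempty $X\subseteq[K]$ and every $k\in\Z_m$. It has one constraint for each choice of the following data:
\begin{itemize}
\item a number $N\le L$ and a weight vector $a\in\Z_m^N$;
\item a nonempty intersecting family $\cF$ of proper subsets of $[N]$;
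\item pairwise disjoint nonempty sets $Y_1,\dots,Y_N\subseteq[K]$.
\end{itemize}
The constraint is
\begin{equation}\label{EQConstraint}
\bigl(v(X_S,a(S))\bigr)_{S\in\cF}\in R_{\cF},\qquad\text{where } X_S=\bigcup_{i\in[N]\setminus S}Y_i .
\end{equation}
The sets $X_S$ are nonempty and pairwise different, so no variable is repeated in a constraint.

\subsection{Solving the instance}

\begin{lem}\label{LEMInstance}
The instance $\cI_{K,L}$ has a solution.
\end{lem}

\begin{proof}
We check the three assumptions of Theorem~\ref{THMLinked}.

\emph{The instance is pairwise linked.} Each $S\in\cF$ is nonempty and proper, so the generators $\pi_i$ take both values $x$ and $y$ at $S$. Hence $R_{\cF}$ is subdirect. Let $S,T\in\cF$ be different, say $S\not\subseteq T$. An index from $S\cap T$ gives the pair $(x,x)$ in the projection of $R_{\cF}$ onto $(S,T)$, and an index from $S\setminus T$ gives the pair $(x,y)$. By idempotency these pairs generate $\{x\}\times F$. A subdirect relation containing $\{x\}\times F$ is linked.

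\emph{The instance is cycle-consistent.} Let $P$ be the set of assignments that satisfy the projections of all constraints onto at most two variables. It is a subuniverse of a power of $\mathbf F$. For $z\in\{0,1,\dots,K\}$, define an assignment $s_z$ by
$$s_z(v(X,k))=\begin{cases}y,&\text{if }z\in X,\\ x,&\text{otherwise.}\end{cases}$$
Consider the constraint \eqref{EQConstraint}. If $z\in Y_i$, then $s_z$ gives its variables the values $\pi_i\in R_{\cF}$. If $z$ lies in no $Y_i$, then $s_z$ gives all its variables the value $x$, and $(x,x)$ belongs to every binary projection of $R_{\cF}$ because $\cF$ is intersecting. Thus $s_z\in P$ for all $z$.

At a variable $v=v(X,k)$, the assignment $s_0$ takes the value $x$, and $s_z$ with $z\in X$ takes the value $y$. So for every $c\in F$ there is $s\in P$ with $s(v)=c$. The values of $s$ along any path from $v$ to $v$ show that this path connects $c$ to $c$.

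\emph{There is a solution modulo $\nu$.} Assign $\gamma_k$ to $v(X,k)$. For the constraint \eqref{EQConstraint}, take the term $t$ that Theorem~\ref{THMNilpotent} provides for $a$. The tuple $(t[S])_{S\in\cF}$ is in $R_{\cF}$. Since $\mathbf F/\nu(\mathbf F)\in\cS_d$, it is congruent to $(\gamma_{a(S)})_{S\in\cF}$ modulo $\nu(\mathbf F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMMain}]
Call a tuple $(b_k)_{k\in\Z_m}$ of elements of $F$ \emph{$L$-good} if $(b_{a(S)})_{S\in\cF}\in R_{\cF}$ for all $N\le L$, all weight vectors $a\in\Z_m^N$, and all nonempty intersecting families $\cF$ of proper subsets of $[N]$.

Fix $L$, and take $K$ from (F4) for $L$ and $|F|^m$ colours. By Lemma~\ref{LEMInstance}, $\cI_{K,L}$ has a solution $s$. Colour each nonempty $X\subseteq[K]$ by the tuple $(s(v(X,k)))_{k\in\Z_m}$. We obtain disjoint nonempty sets $Y_1,\dots,Y_L$ all of whose nonempty unions have one colour $(b_k)_{k\in\Z_m}$. The constraints \eqref{EQConstraint} for the sets $Y_1,\dots,Y_N$, $N\le L$, say precisely that this colour is $L$-good.

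There are finitely many tuples $(b_k)$, and an $(L+1)$-good tuple is $L$-good. Hence one tuple is $L$-good for all $L$. This means that for all $N$, $\cF$, $a$ there is a term operation $t$ of $\mathbf A'$ with $t[S]=b_{a(S)}$ for all $S\in\cF$. (If $\cF$ is empty, take a projection.)

It remains to return to $A$. Every term operation $g$ of $\mathbf A'$ is the restriction of some $\tilde g\in\Clo(f)$. Replace $g$ by the operation $\tilde g(e(z_1),e(z_2),\dots)$ on $A$, which also belongs to $\Clo(f)$. Doing this for $t$ and for the $b_k$ preserves the identities $t[S]=b_{a(S)}$, and turns idempotency of $t$ into $t(x,\dots,x)=e(x)$.
\end{proof}

\section{Consequences}\label{SECConsequences}

\subsection{Proof of Corollary~\ref{CORArities} (Arities of XY-symmetric operations)}

\begin{proof}
Let $f\in\mathcal C$ be an $n$-ary WNU. Apply Theorem~\ref{THMMain} with $N=n$ and $a_i=n^{-1}\in\Z_m$, which is possible since $m$ is coprime to $n$. Let $\cF_0=\{S\mid n/2<|S|<n\}$. For any intersecting family $\cF\supseteq\cF_0$ of proper subsets, the resulting operation satisfies
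$$t[S](x,y)=\begin{cases}b_{|S|n^{-1}}(x,y),&\text{if }n/2<|S|<n,\\ b_{1-|S|n^{-1}}(y,x),&\text{if }0<|S|<n/2,\end{cases}$$
where the second line follows from \eqref{EQComplement}. This proves claim 1, and the ``if'' part of claim 2 for odd $n$.

Let $n$ be even and let $c\in\mathcal C$ be a commutative binary operation. Obtain $\cF_1$ from $\cF_0$ by adding the sets of size $n/2$ that contain $1$, and $\cF_2$ by adding those that do not. Both families are intersecting; for $\cF_2$ note that two subsets of $\{2,\dots,n\}$ of size $n/2$ must meet. Let $t_1,t_2$ be the corresponding operations, and put $t=c(t_1,t_2)$.

For $|S|\ne n/2$, the operation $t[S]$ depends only on $|S|$. For $|S|=n/2$, one of the families $\cF_1,\cF_2$ contains $S$ and the other contains its complement. Both sets have weight $k=(n/2)n^{-1}$. So $t_1[S](x,y)$ and $t_2[S](x,y)$ are $b_k(x,y)$ and $b_k(y,x)$ in some order. By commutativity, $t[S]$ is the same for all such $S$. Hence $t$ is XY-symmetric.

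Conversely, an XY-symmetric operation $t$ is a WNU. If its arity $n$ is even, then $t[S]$ with $|S|=n/2$ is commutative by \eqref{EQComplement}.
\end{proof}

\subsection{Proof of Theorem~\ref{THMIdentities} (Identities in two variables)}

All algebras considered here are idempotent, so we may replace a side $x$ or $y$ of an identity by $\iota(x)$ or $\iota(y)$ for a new unary symbol $\iota$. Thus every identity of $\Sigma$ has the form $g[S]=h[T]$.

An \emph{$m$-scheme} for $\Sigma$ assigns three objects to every symbol $g$ of arity $N$:
\begin{itemize}
\item a nonempty set $U_g\subseteq[N]$;
\item a vote $\mu_g$ on $[N]$ with $\mu_g(S)=\mu_g(S\cap U_g)$ for all $S$;
\item a weight vector $a_g\in\Z_m^N$ that vanishes outside $U_g$.
\end{itemize}
For every identity $g[S]=h[T]$ of $\Sigma$ we require:
\begin{enumerate}
\item[(s1)] $S\cap U_g=\varnothing\Leftrightarrow T\cap U_h=\varnothing$, and $U_g\subseteq S\Leftrightarrow U_h\subseteq T$;
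\item[(s2)] $\mu_g(S)=\mu_h(T)$;
\item[(s3)] $a_g(S)=a_h(T)$.
\end{enumerate}

\begin{lem}\label{LEMToScheme}
Suppose $\mathbf M^\infty$ and $\mathbf Z_m^\infty$ satisfy $\Sigma$. Then $\Sigma$ has an $m$-scheme.
\end{lem}

\begin{proof}
Choose terms interpreting each symbol $g$ in the two algebras. Let $U_g'$ and $U_g''$ be the sets of indices of the variables that occur in these two terms. A term takes the value $\infty$ exactly when one of the variables occurring in it does. Substituting $(\infty,0)$ and $(0,\infty)$ for $(x,y)$, we get (s1) for the sets $U_g'$ and for the sets $U_g''$, and hence for $U_g=U_g'\cup U_g''$.

On $\{0,1\}$ the first term is monotone and self-dual, so it defines a vote $\mu_g$. On $\Z_m$ the second term is a linear form whose coefficients are a weight vector $a_g$. Both depend only on the variables in $U_g$. Substituting $(1,0)$ for $(x,y)$ gives (s2) and (s3).
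\end{proof}

\begin{lem}\label{LEMFromScheme}
Suppose $\mathbf A$ is a finite Taylor algebra, $m$ is given by Theorem~\ref{THMMain} for a WNU term operation of $\mathbf A$, and $\Sigma$ has an $m$-scheme. Then $\mathbf A$ satisfies $\Sigma$.
\end{lem}

\begin{proof}
For each symbol $g$, apply Theorem~\ref{THMMain} to the index set $U_g$, the family $\{S\subsetneq U_g\mid\mu_g(S)=1\}$, and the weights $a_g$. Interpret $g$ by the resulting operation, with dummy variables outside $U_g$. By idempotency and \eqref{EQComplement},
$$g[S](x,y)=\begin{cases}
x,&\text{if }U_g\subseteq S,\\
y,&\text{if }U_g\cap S=\varnothing,\\
b_{a_g(S)}(x,y),&\text{if neither holds and }\mu_g(S)=1,\\
b_{1-a_g(S)}(y,x),&\text{if neither holds and }\mu_g(S)=0.
\end{cases}$$
Conditions (s1)--(s3) now give all identities of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMIdentities}]
The algebras $\mathbf M^\infty$ and $\mathbf Z_m^\infty$ are Taylor: their WNU term operations are $\operatorname{maj}$ and $x_1+\dots+x_{2m+1}$, respectively. So condition 1 implies condition 2. By Lemma~\ref{LEMToScheme}, condition 2 implies that $\Sigma$ has an $m$-scheme for every $m$, and by Lemma~\ref{LEMFromScheme} this implies condition 1. The two lemmas also give the last assertion of the theorem.

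It remains to test in polynomial time whether a finite $\Sigma$ has an $m$-scheme for every $m$. Families $(U_g)$ satisfying (s1) are closed under unions, so there is a largest one. To compute it, start with all indices. Whenever $S\cap U_g=\varnothing$ for an identity $g[S]=h[T]$, remove the elements of $T$ from $U_h$. Apply the same rule to the complements of $S$ and $T$, and with the two sides exchanged, until nothing changes. If some $U_g$ becomes empty, there is no scheme. Otherwise, every scheme remains a scheme when its sets $U_g$ are enlarged to the computed ones. So we may fix these sets, and the conditions on votes and on weights become independent.

For the votes, introduce for each $g$ a Boolean unknown for each of the sets $S\cap U_g$ and $U_g\setminus S$ such that $g[S]$ occurs in $\Sigma$. Require (s2), require that complementary subsets of $U_g$ get opposite values, and require that the sets with value 1 form an intersecting family. This is an instance of 2-SAT. Any solution extends to votes, since any intersecting family extends to a maximal one.

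The conditions on the weights form a system of linear equations with integer coefficients. By the Smith normal form, it is solvable modulo every $m$ if and only if it is solvable in $\Z$. The latter can be decided in polynomial time \cite{KB}.
\end{proof}

\subsection{Proof of Theorem~\ref{THMPCSP} (Promise CSPs)}\label{SUBSECPCSP}

\begin{proof}
Taking $N=1$ in the definition of $\mathbb A_m$ shows that $\mathbb A\to\mathbb A_m$. We claim that $\mathbb A_m$ has a symmetric polymorphism $W$ of arity $2m+1$. Put $W(0,\dots,0)=0$ and $W(1,\dots,1)=1$. On every other tuple, first replace $0$ by $(0,0)$ and $1$ by $(1,1)$, and then take the majority of the first components and the sum of the second components. For Boolean tuples $\bar z_1,\dots,\bar z_{2m+1}$ we have
$$W\bigl(\varphi_{\mu_1,a^1}(\bar z_1),\dots,\varphi_{\mu_{2m+1},a^{2m+1}}(\bar z_{2m+1})\bigr)=\varphi_{\mu,a}(\bar z_1,\dots,\bar z_{2m+1}).$$
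Here $\mu$ is the majority of the votes $\mu_j$, taken on disjoint blocks of indices, and $a$ is the concatenation of the $a^j$. The map $\mu$ is a vote, and $a$ is a weight vector because $2m+1=1$ in $\Z_m$. So $W$ is a WNU polymorphism of $\mathbb A_m$, which proves the ``if'' part and the last assertion.

Conversely, let $\mathbb C$ be finite with a WNU polymorphism $f$, let $\mathbb C\to\mathbb B$, and let $\alpha\colon\mathbb A\to\mathbb C$ be a homomorphism. Take $m$, $e$, $b_k$ from Theorem~\ref{THMMain}. Define $\psi\colon E_m\to C$ by $\psi(z)=e(\alpha(z))$ for $z\in\{0,1\}$, and
$$\psi(1,k)=b_k(\alpha(1),\alpha(0)),\qquad\psi(0,k)=b_{1-k}(\alpha(0),\alpha(1)).$$
Given $\mu$ and $a$, let $t$ be the operation for the family $\{S\subsetneq[N]\mid\mu(S)=1\}$ and the weights $a$. Using \eqref{EQComplement}, we get
$$\psi(\varphi_{\mu,a}(z_1,\dots,z_N))=t(\alpha(z_1),\dots,\alpha(z_N))\quad\text{for all }z_1,\dots,z_N\in\{0,1\}.$$
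Since $t$ is a polymorphism of $\mathbb C$, the map $\psi$ is a homomorphism. Thus $\mathbb A_m\to\mathbb C\to\mathbb B$.
\end{proof}

As an illustration, we derive Barto's theorem \cite{Barto}. Let $\mathbb A$ be the 1-in-3 structure and $\mathbb B$ the Not-All-Equal structure. The majority vote on $[3]$ shows that the relation of $\mathbb A_m$ contains $((0,k_1),(0,k_2),(0,k_3))$ whenever $k_1+k_2+k_3=1$. So a homomorphism $\mathbb A_m\to\mathbb B$ gives an $m$-periodic 2-colouring $\chi$ of $\Z$ with no monochromatic solution of $k_1+k_2+k_3=1$.

The triple $(0,0,1)$ gives $\chi(0)\ne\chi(1)$. If $\chi(-k)=\chi(0)$, then the triple $(-k,0,k+1)$ gives $\chi(k+1)=\chi(1)$, and then the triple $(k+1,1,-k-1)$ gives $\chi(-k-1)=\chi(0)$. By induction $\chi(m)=\chi(1)\ne\chi(0)$, which contradicts periodicity.

\section{Proof of the statements from Section~\ref{SECTools}}\label{SECProofs}

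\subsection{Cubes}

\begin{ChainLEM}
\begin{enumerate}
\item If $\mathbf B\in\cS$ and $c\colon2^{[d]}\to B$ ignores some direction, then $q_d(c)=c([d])$.
\item The classes $\cS_d$ are varieties, and $\cS_1\subseteq\cS_2\subseteq\cdots$.
\end{enumerate}
\end{ChainLEM}

\begin{proof}
We prove claim 1 by induction, the case $d=1$ being clear. Let $c$ be defined on $2^{[d+1]}$. If $c$ ignores direction $d+1$, then $c_0=c_1$, and so $q_{d+1}(c)=c_0([d])=c([d+1])$. If $c$ ignores a direction $j\le d$, then so do $c_0$ and $c_1$, and
\begin{equation}\label{EQStep}
q_{d+1}(c)=q\bigl(c_0([d]),c_0([d]),c_1([d])\bigr)=c([d+1]).
\end{equation}

A $d$-cube is a term applied to basic cubes, and a basic cube is given by a direction and two arbitrary elements. Therefore $\cS_d$ is defined within $\cS$ by identities. If $c$ is a $(d+1)$-cube, then $c_0$ and $c_1$ are $d$-cubes, since this is true for basic cubes. So \eqref{EQStep} holds for all $(d+1)$-cubes in algebras from $\cS_d$, which gives $\cS_d\subseteq\cS_{d+1}$.
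\end{proof}

\subsection{Proof of Theorem~\ref{THMLinked} (Linked instances)}

\begin{lem}\label{LEMReduced}
Suppose $r\ge2$, the algebras $\mathbf A_1,\dots,\mathbf A_r\in\cV$ are finite, and $R$ is a reduced pairwise linked subuniverse of $\mathbf A_1\times\dots\times\mathbf A_r$. Then $\mathbf A_1,\dots,\mathbf A_r\in\cS_{r-1}$.
\end{lem}

\begin{proof}
First we show that the algebra $\mathbf R$ is solvable. Let $\eta_i$ be the kernel of the $i$-th projection of $\mathbf R$. Since $R$ is pairwise linked and reduced,
$$\eta_i\vee\eta_j=1\quad\text{for all }i\ne j,\qquad\qquad\bigwedge_{j\ne i}\eta_j=0\quad\text{for all }i.$$
The images $\bar\eta_i$ in the lattice $\Lambda=(\Con\mathbf R)/{\sim}$ of (F1) satisfy the same equations. Assume that $\Lambda$ has more than one element, and let $\alpha$ be an atom of $\Lambda$. For every $j$, either $\alpha\le\bar\eta_j$ or $\alpha\wedge\bar\eta_j=0$. If the second option holds for two indices $i\ne j$, then meet-semidistributivity gives $\alpha=\alpha\wedge(\bar\eta_i\vee\bar\eta_j)=0$, which is false. So for some $i$ we have $\alpha\le\bigwedge_{j\ne i}\bar\eta_j=0$, a contradiction. Hence $0\sim1$, that is, $\mathbf R$ is solvable.

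By (F2), $\mathbf R$ and its quotients $\mathbf A_i$ belong to $\cS$. A linked relation closed under a Mal'cev operation is full, because $q$ maps $(u,v),(u',v),(u',v')$ to $(u,v')$. So every binary projection of $R$ is full.

Put $d=r-1$. By symmetry it suffices to show that $\mathbf A_r\in\cS_d$. Let $H$ be the set of maps $\tilde c\colon2^{[d]}\to R$ such that, for every $j\in[d]$, the $j$-th coordinate of $\tilde c$ ignores direction $j$. This is a subuniverse of $\mathbf R^{2^{[d]}}$.

Let $c$ be a basic cube in $\mathbf A_r$ in direction $j$, with values $u$ and $u'$. Since $R$ projects onto $A_j\times A_r$, it contains two tuples that agree in coordinate $j$ and have last coordinates $u$ and $u'$. The basic cube in direction $j$ with these two values belongs to $H$, and its last coordinate is $c$. It follows that every $d$-cube $c$ in $\mathbf A_r$ is the last coordinate of some $\tilde c\in H$.

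The tuples $q_d(\tilde c)$ and $\tilde c([d])$ belong to $R$. By Lemma~\ref{LEMChain}, they agree in coordinates $1,\dots,d$. Since $R$ is reduced, they also agree in coordinate $r$. Thus $q_d(c)=c([d])$.
\end{proof}

\begin{lem}\label{LEMIrreducible}
Every pairwise linked instance is irreducible.
\end{lem}

\begin{proof}
Let $\cI'$ be a non-fragmented instance made of projections of the constraints. If $\cI'$ has one variable, then its constraints are full unary relations, and its solution set is subdirect. Otherwise, every variable $v$ of $\cI'$ occurs in a constraint $C$ together with another variable $v'$. The projection of $C$ onto $(v,v')$ is linked, so paths of the form $v,C,v',C,v,\dots,v$ connect any two elements of $D_v$. Hence $\cI'$ is linked.
\end{proof}

\begin{LinkedTHM}
Suppose $\cI$ is a cycle-consistent pairwise linked instance over $\cV$ that has a solution modulo $\nu$. Then $\cI$ has a solution.
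\end{LinkedTHM}

\begin{proof}
Assume that $\cI$ has no solution. As long as the instance stays without a solution, replace a constraint by all weaker constraints, dropping dummy variables and full relations. There are finitely many possible constraints and each replacement is by strictly weaker ones, so the process ends with a crucial instance $\cJ$.

Every constraint relation of $\cJ$ contains the corresponding projection of a constraint relation of $\cI$. Hence $\cJ$ is cycle-consistent and pairwise linked, and a solution $s$ of $\cI$ modulo $\nu$ is also a solution of $\cJ$ modulo $\nu$. By Lemma~\ref{LEMIrreducible} and Theorem~\ref{THMCrucial}, all constraint relations of $\cJ$ have the parallelogram property. We will show that $s$ is a true solution of $\cJ$, which is a contradiction.

Consider a constraint $R(v_1,\dots,v_r)$ of $\cJ$. Here $r\ge2$, since subdirect unary relations are full. Let $\sigma_i$ consist of the pairs $(u,u')$ for which $R$ contains two tuples that have $u$ and $u'$ in coordinate $i$ and agree elsewhere. This is a reflexive and symmetric subuniverse of $\mathbf D_{v_i}^2$. By the parallelogram property, replacing the $i$-th entry of a tuple of $R$ by a $\sigma_i$-related element gives a tuple of $R$. In particular, $\sigma_i$ is transitive, so it is a congruence. Moreover, $R$ is the full preimage of its image
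$$\bar R\subseteq D_{v_1}/\sigma_1\times\dots\times D_{v_r}/\sigma_r .$$

The relation $\bar R$ is pairwise linked because $R$ is. It is also reduced: two tuples of $\bar R$ that agree outside coordinate $i$ lift to tuples of $R$ that agree outside coordinate $i$, so their $i$-th entries are equal by the definition of $\sigma_i$. By Lemma~\ref{LEMReduced}, each $\mathbf D_{v_i}/\sigma_i$ is supernilpotent, that is, $\nu(\mathbf D_{v_i})\subseteq\sigma_i$. Since $s$ is a solution modulo $\nu$, the tuple $(s(v_1),\dots,s(v_r))$ has its image in $\bar R$. Therefore it belongs to $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{THMNilpotent} (Building the terms)}\label{SUBSECNilpotentProof}

Fix $d$, and let $\mathbf G$ be the free algebra of $\cS_d$ on $x,y$. It is finite and solvable. We regard its elements as binary terms modulo the identities of $\cS_d$. By (F3), every subalgebra of $\mathbf G$ with more than one element has an affine quotient with more than one element.

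Let $P_N$ be the subuniverse of $\mathbf G^{2^{[N]}}$ generated by the constant map $y$ and the maps $\pi_1,\dots,\pi_N$, where $\pi_i(S)=x$ if $i\in S$ and $\pi_i(S)=y$ otherwise. Let $h\in P_L$, and let $T_0,T_1,\dots,T_N$ be pairwise disjoint, possibly empty, subsets of $[L]$. Then
\begin{enumerate}
\item[(p1)] the map $S\mapsto h\bigl(\bigcup_{i\in S}T_i\bigr)$ on $2^{[N]}$ belongs to $P_N$;
\item[(p2)] the map $S\mapsto h\bigl(T_0\cup\bigcup_{i\in S}T_i\bigr)$ on $2^{[N]}$ is an $N$-cube in $\mathbf G$.
\end{enumerate}
Indeed, both claims are clear when $h$ is a generator of $P_L$, and both are preserved by the operations.

\begin{lem}\label{LEMSequence}
There exists a sequence $\beta_0=y,\ \beta_1=x,\ \beta_2,\ \dots$ of elements of $G$ such that the map $S\mapsto\beta_{|S|}$ belongs to $P_N$ for every $N\ge1$.
\end{lem}

\begin{proof}
For $N=1$ this map is $\pi_1$. Let $N\ge2$, and assume that $\beta_0,\dots,\beta_{N-1}$ are defined and the claim holds for $N-1$. For every $T\subsetneq[N]$, the map $g_T(S)=\beta_{|S\cap T|}$ belongs to $P_N$ by (p1). Put
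$$h=q_N\bigl((g_T)_{T\subsetneq[N]}\bigr)\in P_N .$$
For $S\subsetneq[N]$ we have $h(S)=q_N(c)$, where $c(T)=\beta_{|S\cap T|}$ for $T\subseteq[N]$. The map $c$ ignores every direction outside $S$. By Lemma~\ref{LEMChain}, $h(S)=c([N])=\beta_{|S|}$. It remains to put $\beta_N=h([N])$.
\end{proof}

We fix such a sequence. By (p2), for all $k,l\ge0$ and $N\ge1$,
\begin{equation}\label{EQCube}
\text{the map }S\mapsto\beta_{k+l|S|}\text{ on }2^{[N]}\text{ is an $N$-cube in }\mathbf G.
\end{equation}

\begin{lem}\label{LEMPeriod}
The sequence $(\beta_k)_{k\ge0}$ is purely periodic. Its least period $m$ is coprime to the arity of every WNU term of $\cV$.
\end{lem}

\begin{proof}
If $c$ is a $d$-cube, then so is $S\mapsto c([d]\setminus S)$, since this is true for basic cubes. By \eqref{EQCube}, both $S\mapsto\beta_{k+|S|}$ and $S\mapsto\beta_{k+d-|S|}$ are $d$-cubes. As $\mathbf G\in\cS_d$, there is a function $Q\colon G^d\to G$ such that, for all $k\ge0$,
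$$\beta_{k+d}=Q(\beta_k,\dots,\beta_{k+d-1}),\qquad\beta_k=Q(\beta_{k+d},\dots,\beta_{k+1}).$$
So any $d$ consecutive terms determine both the next term and the previous one. Since $G$ is finite, the sequence is purely periodic.

Let $p$ be a prime divisor of $m$ and put $l=m/p$. Since $l$ is not a period, for some $k$ the sequence $\delta_j=\beta_{k+lj}$ is not constant. It has period $p$. By \eqref{EQCube},
\begin{equation}\label{EQRecurrence}
\delta_{j+d}=q_d\bigl((\delta_{j+|S|})_{S\subsetneq[d]}\bigr)\qquad\text{for all }j\ge0.
\end{equation}
The subalgebra of $\mathbf G$ generated by the $\delta_j$ has an affine quotient $\mathbf C$ with $|C|>1$. The images $\bar\delta_j$ generate $\mathbf C$, so by idempotency they are not all equal.

In $\mathbf C$ we have $q(x,y,z)=x-y+z$. Induction on $d$ gives, for every map $c\colon2^{[d]}\to C$,
$$c([d])-q_d(c)=\sum_{S\subseteq[d]}(-1)^{d-|S|}c(S).$$
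Thus \eqref{EQRecurrence} implies $\Delta^d\bar\delta=0$, where $(\Delta\bar\delta)_j=\bar\delta_{j+1}-\bar\delta_j$. Let $i\ge1$ be the largest number with $\Delta^i\bar\delta\ne0$. Then $\Delta^i\bar\delta$ is a constant $g\ne0$. Since $\Delta^{i-1}\bar\delta$ has period $p$, we get $pg=0$.

Consider a WNU term of $\cV$ of arity $n'$. It acts on $\mathbf C$ as $\sum\rho_jx_j$. The WNU identities force $\rho_1=\dots=\rho_{n'}$, so $n'\rho_1=\mathrm{id}$ and $g=\rho_1(n'g)$. Therefore $n'g\ne0$, and $p$ does not divide $n'$.
\end{proof}

From now on the indices of $\beta_k$ are taken in $\Z_m$.

\begin{lem}\label{LEMAffine}
Suppose $\mathbf C\in\cS_d$ is affine, $u,v\in C$, and $k\in\Z_m$. Then $\beta_k(u,v)=\beta_{1-k}(v,u)$.
\end{lem}

\begin{proof}
Every 2-cube $c$ in $\mathbf C$ satisfies $c(\varnothing)-c(\{1\})-c(\{2\})+c(\{1,2\})=0$, because this holds for basic cubes and is preserved by affine operations. Apply the homomorphism $\mathbf G\to\mathbf C$ with $x\mapsto u$ and $y\mapsto v$ to the cubes \eqref{EQCube} with $l=1$ and $N=2$. We see that $\beta_0(u,v),\beta_1(u,v),\dots$ is an arithmetic progression starting with $v,u$. Hence $\beta_k(u,v)=v+k(u-v)$, and $m(u-v)=0$ by periodicity. Exchanging $u$ and $v$ gives $\beta_{1-k}(v,u)=u+(1-k)(v-u)=v+k(u-v)$.
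\end{proof}

\begin{NilpotentTHM}
Suppose $d\ge1$. Then there exist $m\ge1$ and binary terms $\gamma_k$, $k\in\Z_m$, such that
\begin{enumerate}
\item $m$ is coprime to the arity of every WNU term of $\cV$;
\item for every $N$ and every weight vector $a\in\Z_m^N$ there is an $N$-ary term $t$ such that $\cS_d$ satisfies $t[S](x,y)=\gamma_{a(S)}(x,y)$ for all $S\subseteq[N]$.
\end{enumerate}
\end{NilpotentTHM}

\begin{proof}
We take $m$ from Lemma~\ref{LEMPeriod}, so condition 1 holds.

\emph{Step 1. Defining $\gamma_k$.} For $k\in\Z_m$ and $j\ge0$, define elements of $G$ by $u_k^0=x$, $v_k^0=y$, and
$$u_k^{j+1}=\beta_{1-k}(v_k^j,u_k^j),\qquad v_k^{j+1}=\beta_k(u_k^j,v_k^j).$$
Let $\mathbf B_k^j$ be the subalgebra generated by $u_k^j$ and $v_k^j$. Clearly $B_k^{j+1}\subseteq B_k^j$. If $|B_k^j|>1$, then $\mathbf B_k^j$ has an affine quotient with more than one element. By Lemma~\ref{LEMAffine}, $u_k^{j+1}$ and $v_k^{j+1}$ lie in the same block of the corresponding congruence. Blocks are subuniverses by idempotency, so $B_k^{j+1}\subsetneq B_k^j$. Hence for $J=|G|$ we have $u_k^J=v_k^J$. We denote this element by $\gamma_k$.

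\emph{Step 2. Terms with a distinguished coordinate.} Fix a weight vector $a\in\Z_m^N$ and $i\in[N]$. Choose disjoint finite sets $T_l$, $l\in[N]\setminus\{i\}$, with $|T_l|\equiv a_l\pmod m$. By Lemma~\ref{LEMSequence} and (p1), the map $S\mapsto\beta_{a(S)}$ on the subsets of $[N]\setminus\{i\}$ is obtained by applying a term to the maps $\pi_l$, $l\ne i$, and the constant $y$. Let $t_i(z_1,\dots,z_N)$ be this term, with $z_l$ in the place of $\pi_l$ and $z_i$ in the place of the constant.

Then $t_i[S]=\beta_{a(S)}$ in $\mathbf G$ whenever $i\notin S$. Since $\mathbf G$ is free, these equalities are identities of $\cS_d$. Combining them with \eqref{EQComplement} and $a([N]\setminus S)=1-a(S)$, we see that $\cS_d$ satisfies
\begin{equation}\label{EQWeak}
t_i[S](x,y)=\begin{cases}\beta_{1-a(S)}(y,x),&\text{if }i\in S,\\ \beta_{a(S)}(x,y),&\text{if }i\notin S.\end{cases}
\end{equation}

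\emph{Step 3. Removing the distinguished coordinate.} Define $N$-ary terms by $t_i^0=z_i$ and
$$t_i^{j+1}=t_i(t_1^j,\dots,t_N^j).$$
We claim that for every $S\subseteq[N]$ and $k=a(S)$, the following holds in $\mathbf G$:
$$t_i^j[S]=\begin{cases}u_k^j,&\text{if }i\in S,\\ v_k^j,&\text{if }i\notin S.\end{cases}$$
For $j=0$ this is the definition. If it holds for $j$, then the tuple $(t_1^j[S],\dots,t_N^j[S])$ has $u_k^j$ at the positions in $S$ and $v_k^j$ elsewhere. So $t_i^{j+1}[S]=t_i[S](u_k^j,v_k^j)$. By \eqref{EQWeak}, this equals $u_k^{j+1}$ if $i\in S$ and $v_k^{j+1}$ otherwise, which proves the claim.

For $t=t_1^J$ we obtain $t[S]=\gamma_{a(S)}$ in $\mathbf G$ for all $S\subseteq[N]$. As $\mathbf G$ is free, these are identities of $\cS_d$.
\end{proof}

\end{document}
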